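# Harnack inequalities for stochastic porous medium equations beyond dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the classical stochastic porous medium equation, Wang's dimension-free Harnack inequality and its later extensions apply only in space dimension one. We prove the same inequality for monotone SPDEs under a strictly weaker hypothesis, whose range of exponents is sharp up to the endpoint. This covers every porous medium exponent $r>1$ in dimension two, and $r<(d+2)/(d-2)$ in dimension $d\ge3$. It also gives a log-Harnack inequality for multiplicative noise. On the torus we then prove a log-Harnack inequality with cost $C\|x-y\|_{H^{-1}}^2$ in every dimension, for every $r>1$, and for noise of arbitrarily high Sobolev regularity. In this generality we show that the Harnack inequality with powers is false.

## 1. Introduction

### 1.1 Setting

Let $V\subset H\subset V^*$ be a Gelfand triple and $W$ a cylindrical Brownian motion on a separable Hilbert space $U$. Consider
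$$dX_t=A(t,X_t)\,dt+B(t,X_t)\,dW_t. \tag{1}$$
The coefficients are deterministic and satisfy the usual hemicontinuity, monotonicity, coercivity and growth conditions of [KR], with coercivity exponent at least 2. So (1) has a unique solution $X^x$ from each $x\in H$, and Itô's formula holds for $\|\cdot\|_H^2$. Put $P_TF(x)=\mathbf EF(X_T^x)$.

The *Harnack inequality* and the *log-Harnack inequality* with cost $J=J(T,x,y)$ are
$$(P_TF(x))^\alpha\le P_TF^\alpha(y)\,\exp\Big(\frac{\alpha J}{\alpha-1}\Big)\quad\text{for all }\alpha>1, \tag{H}$$
$$P_T\log F(x)\le \log P_TF(y)+J, \tag{L}$$
for all bounded measurable $F>0$. Inequality (L) says that the relative entropy of $P_T(x,\cdot)$ with respect to $P_T(y,\cdot)$ is at most $J$. By Pinsker's inequality it gives
$$\|P_T(x,\cdot)-P_T(y,\cdot)\|_{TV}:=\sup_E|P_T(x,E)-P_T(y,E)|\le\sqrt{J/2}. \tag{2}$$

Our main example is
$$dX_t=\Delta\Psi(X_t)\,dt+Q\,dW_t,\qquad \Psi(a)=|a|^{r-1}a,\quad r>1. \tag{PME}$$
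It is posed either on a bounded domain of $\mathbb R^d$ with Dirichlet conditions, or on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ in spaces of mean-zero functions. Let $H^s$ be the space with norm $\|(-\Delta)^{s/2}\cdot\|_2$. Then $H=H^{-1}$, $V=L^{r+1}$, and $Q:U\to H$ is Hilbert–Schmidt. The model noise $Q=(-\Delta)^{-\sigma/2}$ on $U=L^2$ is Hilbert–Schmidt exactly when $\sigma>d/2-1$.

### 1.2 Previous results

Write $\|z\|_Q=\inf\{\|u\|_U:Qu=z\}$. Suppose that, for some $\gamma\ge0$ and some measurable $\mathcal N:V\to[0,\infty)$,
$$2\langle A(t,v)-A(t,v'),v-v'\rangle+\|B(t,v)-B(t,v')\|_{HS}^2\le-\mathcal N(v-v')+\gamma\|v-v'\|_H^2. \tag{M}$$
For additive noise $B=Q_t$, the known sufficient condition for (H) is
$$\mathcal N(z)\ge c_*\|z\|_{Q_t}^k\|z\|_H^{r+1-k},\qquad k\ge2,\quad k>r-1. \tag{W}$$
It gives $J=CT^{-(k+2)/k}\|x-y\|_H^{2(k+1-r)/k}$ on bounded time intervals. This is due to Wang [W07, Theorem 1.1] for generalized porous media equations, where $k=2+\theta$, and to W. Liu [Liu] for general monotone drifts. See also [W13].

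Under (W), Wang obtained explicit exponential convergence rates [W15a]. He also obtained total variation estimates, allowing $k<2$ and an extra multiplicative noise; these are Lipschitz when $k>2r$ [W15b]. Zhang [Z] proved the strong Feller property for multiplicative noise under conditions of the same type. Z. Liu [ZL, §5.2] proved an asymptotic log-Harnack inequality, and recorded as open whether (H) or (L) holds for porous media equations with multiplicative noise. Without non-degeneracy assumptions, polynomial mixing is known for Lipschitz observables [DRRW, DGT].

For (PME), condition (W) forces $L^{r+1}\subset\operatorname{Ran}Q$. As noted in [W07, §3], the resulting theory applies only for $d=1$. On the torus this is easy to see. The inclusion gives $\|e_j\|_Q\le C$ for the trigonometric eigenfunctions $e_j$, with eigenvalues $\lambda_j$. Hence $\|Q\|_{HS}^2\ge c\sum_j\lambda_j^{-1}$, which is infinite for $d\ge2$. I know of no earlier Harnack, log-Harnack or strong Feller result for (PME) with $d\ge2$.

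### 1.3 New results

Adjoints are taken with respect to the inner products of $U$ and $H$.

**Theorem 1.** Let $r\ge1$ and $k>r-1$. Assume (M) on $[0,T]$. Let $Q_t:U\to H$ be a bounded measurable family of operators such that $\|B(t,v)^*z\|_U\ge\|Q_t^*z\|_U$ for all $v\in V$, $z\in H$. Assume that for some $c_*>0$,
$$\mathcal N(z)\,\|Q_t^*z\|_U^k\ge c_*\|z\|_H^{r+1+k},\qquad z\in V. \tag{D}$$
Then (L) holds with
$$J=C(k,r)\,e^{\gamma T}c_*^{-2/k}\,T^{-(k+2)/k}\,\|x-y\|_H^{2(k+1-r)/k}.$$
In particular $P_T$ is strong Feller. If $B(t,v)=Q_t$, then (H) holds with the same $J$.

For $0<k<r-1$, conditions (M) and (D) do not imply the strong Feller property.

Since $\|z\|_H^2\le\|z\|_{Q_t}\|Q_t^*z\|_U$, condition (W) implies (D) with the same $k$. So Theorem 1 recovers the inequalities of [W07, Liu] in this setting, up to the value of the constant. It also gives a positive answer to the log-Harnack question of [ZL] under (D). The next result shows that (D) is strictly weaker than (W).

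**Corollary 2.** Consider (PME) on a bounded domain or on $\mathbb T^d$. Suppose $H^\sigma\subset\operatorname{Ran}Q$ for some $-1<\sigma<2/(r-1)$. Then (H) and (L) hold for all $T>0$ with
$$J=C\min\Big\{T^{-\frac{r+3+2\sigma}{r+1}}\|x-y\|_H^{\frac{2(2-\sigma(r-1))}{r+1}},\ T^{-\frac{r+1}{r-1}}\Big\}.$$
There is a unique invariant probability measure $\mu$, we have $\|P_T\|_{L^2(\mu)\to L^\infty}\le\exp(CT^{-(r+1)/(r-1)})$, and
$$\sup_{x\in H}\|P_T(x,\cdot)-\mu\|_{TV}\le Ce^{-cT}. \tag{3}$$

The model noise qualifies when $d/2-1<\sigma<2/(r-1)$. This range is nonempty for all $r>1$ if $d\le2$, and for $r<(d+2)/(d-2)$ if $d\ge3$.

Theorem 1 uses only the dissipation guaranteed by (M). Our main result also uses the fact that the noise drives the solution away from the degenerate value $0$. This removes the restrictions on $d$ and $r$, and the upper bound on $\sigma$.

**Theorem 3.** Consider (PME) on $\mathbb T^d$, with any $d\ge1$ and $r>1$. Assume:

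* (Q1) $QW$ has continuous paths in $C(\mathbb T^d)$;
* (Q2) $H^{m-1}\subset\operatorname{Ran}Q$ for some integer $m\ge1$.

Then there are $C,\Gamma<\infty$ such that, for all $T>0$, $x,y\in H$ and bounded measurable $F>0$,
$$P_T\log F(x)\le\log P_TF(y)+\frac{C}{(T\wedge1)^{\Gamma}}\,\|x-y\|_H^2 .$$
In particular, $P_T$ maps bounded measurable functions to Lipschitz functions on $H$, and the measures $P_T(x,\cdot)$, $x\in H$, are mutually equivalent. There is a unique invariant probability measure, and (3) holds.

The model noise satisfies (Q1) and (Q2) for every $\sigma>d/2$. The logarithm in Theorem 3 cannot in general be replaced by a power.

**Theorem 4.** Consider (PME) on a bounded domain or on $\mathbb T^d$, with $d(r-1)>4$. Suppose $\sum_j\|Qe_j\|_\infty^{2/3}<\infty$ for some orthonormal basis $(e_j)$ of $U$. Fix $T,\rho>0$ and $\alpha>1$. Then there is no finite $C$ such that
$$P_T(y,E)^\alpha\le C\,P_T(0,E)\quad\text{for all Borel sets $E$ and all }\|y\|_H\le\rho.$$

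On $\mathbb T^d$ with $d(r-1)>4$, Theorems 3 and 4 both apply to the model noise with $\sigma>3d/2$.

We do not settle the endpoint $k=r-1$, the model noise with $2/(r-1)\le\sigma\le d/2$, or the Dirichlet analogue of Theorem 3.

**Methods and credit.** We use coupling by change of measure [ATW, W07], with a gain that blows up at the terminal time as in [W11]. Feedback through $QQ^*$ is classical in control theory, and low-frequency feedback is standard in asymptotic coupling [Ha]. Time integration of the porous medium equation and the approximation in Lemma 6 are classical devices; see [V]. The scaling argument in Proposition 7 is in the spirit of [MW]. The key new steps for Theorem 3 are Lemmas 8 and 9.

## 2. Preliminaries

**Lemma 5.** Suppose $u^n$ are progressively measurable, $Y^n$ solves
$$dY^n=A(t,Y^n)\,dt+B(t,Y^n)(dW+u^n\,dt),\qquad Y_0^n=y,$$
and $Y_T^n\to X_T^x$ in probability. If $\mathbf E\int_0^T\|u^n\|^2dt\le2J$ for all $n$, then (L) holds. If $\int_0^T\|u^n\|^2dt\le2J$ almost surely for all $n$, then (H) holds too.

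*Proof.* By approximation in $L^1(P_T(x,\cdot)+P_T(y,\cdot))$, we may take $F$ continuous, bounded and bounded away from zero.

We may also assume that each $\int_0^T\|u^n\|^2dt$ is a bounded random variable. Indeed, switch off the control when its cost reaches a large level, and continue with (1). This changes $Y^n_T$ only on an event of arbitrarily small probability.

Let $R=\exp(-\int_0^T\langle u^n,dW\rangle-\frac12\int_0^T\|u^n\|^2dt)$. By Girsanov's theorem and uniqueness in law, $Y_T^n$ has law $P_T(y,\cdot)$ under $R\mathbf P$. Jensen's inequality gives
$$\log P_TF(y)=\log\mathbf E[RF(Y^n_T)]\ge\mathbf E\log F(Y^n_T)-J.$$
Under the almost sure bound, $\mathbf ER^{-p}\le e^{p(p+1)J}$ for $p>0$. Hölder's inequality then gives
$$(\mathbf EF(Y_T^n))^\alpha\le\mathbf E[RF^\alpha(Y_T^n)]\,(\mathbf ER^{-1/(\alpha-1)})^{\alpha-1}\le P_TF^\alpha(y)e^{\alpha J/(\alpha-1)}.$$
Let $n\to\infty$. ∎

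For real $a,z$ and $w=\Psi(a)-\Psi(a-z)$, we use the elementary inequalities
$$wz\ge2^{1-r}|z|^{r+1},\qquad wz\ge\tfrac12|a|^{r-1}z^2,\qquad |w|\le C(|a|^{r-1}|z|+|z|^r). \tag{4}$$
By the first one, (PME) satisfies (M) with $\gamma=0$ and $\mathcal N(z)=2^{2-r}\|z\|_{r+1}^{r+1}\ge c\|z\|_H^{r+1}$. Hence
$$\|X_t^x-X_t^y\|_H\le\min\{\|x-y\|_H,\ Ct^{-1/(r-1)}\}. \tag{5}$$

## 3. Proofs of Theorem 1 and Corollary 2

**The inequalities.** Let $x\ne y$ and $X=X^x$. For $j\ge0$ put
$$t_j=\frac{jT}{j+1},\qquad \tau_j=t_{j+1}-t_j,\qquad h_j=2^{-j}\|x-y\|_H^2,\qquad \lambda_j=c_*^{-2/k}\tau_j^{-(k+2)/k}h_{j+1}^{-(r-1)/k}.$$
Let $Y_0=y$, and on $[t_j,t_{j+1}]$ let
$$dY=A(t,Y)\,dt+\lambda_jQ_tQ_t^*(X-Y)\,dt+B(t,Y)\,dW.$$
The extra drift is Lipschitz on $H$, so this equation is well posed. Put $Z=X-Y$.

By Douglas's factorization lemma, $Q_t=B(t,v)G(t,v)$ with $\|G\|\le1$. One may take for $G$ the strong limit of $B^*(BB^*+\varepsilon)^{-1}Q_t$ as $\varepsilon\downarrow0$, which is measurable. So the extra drift equals $B(t,Y)u$, with $\|u\|\le\lambda_j\|Q_t^*Z\|$.

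Let $h(t)=e^{-\gamma t}\mathbf E\|Z_t\|_H^2$. By Itô's formula and (M), $h$ is nonincreasing and
$$h(t_{j+1})+\int_{t_j}^{t_{j+1}}e^{-\gamma t}\,\mathbf E\big[\mathcal N(Z)+2\lambda_j\|Q_t^*Z\|^2\big]dt\le h(t_j). \tag{6}$$
Put $p=1+(r-1)/(k+2)\ge1$. The weighted arithmetic–geometric mean inequality and (D) give
$$\mathcal N(z)+\lambda_j\|Q_t^*z\|^2\ge\big(\mathcal N(z)^2\lambda_j^k\|Q_t^*z\|^{2k}\big)^{1/(k+2)}\ge\tau_j^{-1}h_{j+1}^{1-p}\|z\|_H^{2p}.$$
By Jensen's inequality, the integrand in (6) is therefore at least $\tau_j^{-1}h_{j+1}^{1-p}h(t)^p$.

We claim that $h(t_j)\le h_j$ for all $j$. This holds for $j=0$. Suppose it holds for $j$ and fails for $j+1$. Then $h>h_{j+1}$ throughout $[t_j,t_{j+1}]$, and (6) gives $h(t_{j+1})\le h_j-h_{j+1}=h_{j+1}$, a contradiction.

Using (6) again,
$$\mathbf E\int_0^T\|u\|^2dt\le e^{\gamma T}\sum_j\lambda_jh_{j+1}=e^{\gamma T}c_*^{-2/k}\sum_j\tau_j^{-(k+2)/k}h_{j+1}^{(k+1-r)/k}.$$
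Since $\tau_j=T/((j+1)(j+2))$ and $k>r-1$, the series converges. The right side equals $2J$, with $J$ of the stated form.

Let $Y^n$ be obtained by switching off the control at time $t_n$. Then $\mathbf E\|X_T-Y^n_T\|_H^2\le e^{\gamma T}h_n\to0$, and Lemma 5 gives (L). For additive noise $Z$ has no martingale part, so the whole argument holds pathwise, without expectations. Lemma 5 then gives (H).

**Sharpness.** Let $0<k<r-1$, $H=U=\ell^2$ and $q_n=2^{-n}$. Define $V$ by $\|z\|_V^{r+1}=\sum_nq_n^{1-r}|z_n|^{r+1}$. Consider
$$dX_n=-q_n^{1-r}\Psi(X_n)\,dt+q_n\,dW_n,\qquad n\ge1.$$
Condition (M) holds with $\mathcal N=2^{2-r}\|\cdot\|_V^{r+1}$. Given $z$, choose $n$ with $|z_n|\ge\|z\|_H/(2n)$. Then
$$\mathcal N(z)\|Q^*z\|^k\ge2^{2-r}\,2^{n(r-1-k)}(2n)^{-(r+1+k)}\|z\|_H^{r+1+k},$$
so (D) holds.

The processes $X_n/q_n$ are independent, and each solves $d\eta=-\Psi(\eta)dt+dW$. For this scalar equation, the solutions from $0$ and from $\varepsilon>0$ stay strictly ordered when driven by the same noise. So their laws at time $T$ differ. By the law of large numbers, $P_T(0,\cdot)$ and $P_T((\varepsilon q_n)_n,\cdot)$ are mutually singular for every $\varepsilon>0$.

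Taking $\varepsilon=1/l$, $l\in\mathbb N$, we find one Borel set that has full measure for the first law and is null for all the others. Hence $P_T$ is not strong Feller. ∎

**Proof of Corollary 2.** The closed graph theorem gives $\|f\|_Q\le C\|f\|_{H^\sigma}$. By duality in $H$, $\|z\|_{H^{-2-\sigma}}\le C\|Q^*z\|$. Interpolation gives
$$\|z\|_{H^{-1}}^{2+\sigma}\le\|z\|_2^{1+\sigma}\|z\|_{H^{-2-\sigma}}\le C\|z\|_{r+1}^{1+\sigma}\|Q^*z\|.$$
Raising this to the power $k=(r+1)/(1+\sigma)$ gives (D). The condition $k>r-1$ is exactly $\sigma<2/(r-1)$. Theorem 1 now gives the first value of $J$.

For the second value, apply the first at time $T/2$ to the points $X^x_{T/2}$ and $X^y_{T/2}$. Then use (5), the Markov property and Jensen's inequality.

By (2), $\sup_{x,y}\|P_T(x,\cdot)-P_T(y,\cdot)\|_{TV}\le\frac12$ for large $T$. So $P_T$ is a strict contraction on probability measures in total variation, which gives $\mu$ and (3). Integrating (H), with $\alpha=2$, against $\mu(dy)$ gives the $L^2\to L^\infty$ bound. ∎

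## 4. Hölder regularity

Sections 4–6 prove Theorem 3. In these sections we work on $\mathbb T^d$, and $z$ denotes a point of $\mathbb T^d$.

The idea is as follows. Suppose the difference of two coupled solutions loses little $H^{-1}$ energy during a short time interval. Then its energy density hardly moves, and it must sit where $X$ is close to zero throughout the interval. But that density is known at the start of the interval, and at any prescribed point $X$ leaves zero with probability at least $1/3$.

To make this precise we need pointwise regularity of $X$. We use two facts about the deterministic equation. First, bounded initial data and bounded forcing give bounded weak solutions, by comparison [V]. Second, bounded weak solutions of $\partial_tu=\Delta\Psi(u)$, with no sign restriction, satisfy interior Hölder estimates with constants depending only on $d$, $r$ and the bound; see [DF, Lia1, Lia2]. By parabolic scaling, there are $\vartheta\in(0,1)$ and $C$ such that every periodic solution with $\|u_0\|_\infty\le1$ satisfies
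$$|u_\delta(z)-u_\delta(z')|\le C\big(|z-z'|/\sqrt\delta\big)^{\vartheta},\qquad0<\delta\le1. \tag{7}$$

**Lemma 6 (maximum principle).** Let $v,\partial_tv,\Delta v,a,f$ be bounded on $[0,t_*]\times\mathbb T^d$. Suppose $v_0=0$, $a\ge0$, $f\le b$ for a constant $b$, and $\partial_tv=a\Delta v+f$. Then $v_t\le bt$ almost everywhere, for each $t$.

*Proof.* Choose smooth, uniformly bounded $a_n\ge1/n$ and smooth $f_n\le b$ with $\|a_n-a\|_{L^2}+\|f_n-f\|_{L^2}=O(1/n)$. Let $v^n$ solve $\partial_tv^n=a_n\Delta v^n+f_n$ with $v^n_0=0$. The classical maximum principle gives $v^n_t\le bt$.

The difference $g=v-v^n$ solves $\partial_tg=a_n\Delta g+e_n$, with $\|e_n\|_{L^2}=O(1/n)$. Multiplying by $-\Delta g$ and integrating gives
$$\iint a_n|\Delta g|^2\le\iint e_n^2/a_n=O(1/n).$$
Hence $\partial_tg\to0$ in $L^2$, so $v^n_t\to v_t$ in $L^2$. ∎

Let $\xi:[0,1]\to C(\mathbb T^d)$ be a mean-zero path with $\xi_0=0$ and
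$$K:=1+\sup_{s\ne t}\frac{\|\xi_t-\xi_s\|_\infty}{|t-s|^{1/3}}<\infty.$$
Let $X$ be the variational solution of $\partial_t(X-\xi)=\Delta\Psi(X)$ with $X_0=x\in H$. For $\xi=QW$ this is the solution of (PME). In that case $K$ has all moments, by (Q1), Fernique's theorem and Kolmogorov's criterion.

Below, Hölder norms include the supremum norm. In space-time they refer to the distance $|t-t'|+|z-z'|$.

**Proposition 7.** There are $\nu\in(0,1)$ and $C$, depending only on $d$ and $r$, such that
$$\|X\|_{C^\nu([T/2,T]\times\mathbb T^d)}\le CK^rT^{-r/(r-1)},\qquad0<T\le1.$$

*Proof.* Put $b=1/(r-1)$. By Young's inequality,
$$\frac d{dt}\|X-\xi\|_H^2=-2\int\Psi(X)(X-\xi)\le-\|X\|_{r+1}^{r+1}+CK^{r+1}. \tag{8}$$
The right side is at most $-c\|X-\xi\|_H^{r+1}+CK^{r+1}$. Therefore
$$\|X_t\|_H\le CKt^{-b}. \tag{9}$$

*Step 0: reduction.* Approximate $x$ in $H$ by bounded functions $x^n$. Approximate $\xi$ uniformly by the Lipschitz paths $\xi^n_t=n\int_{t-1/n}^t\xi_{s\vee0}\,ds$, which does not increase $K$. By monotonicity, the corresponding solutions satisfy
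$$\frac d{dt}\|(X^n-\xi^n)-(X-\xi)\|_H^2\le2\|\xi^n-\xi\|_\infty\int(|X^n|^r+|X|^r).$$
Together with (8), this gives $X^n\to X$ in $C([0,1];H)$. Uniform Hölder bounds pass to the limit. So we may assume that $X$ is bounded on $[0,1]\times\mathbb T^d$.

*Step 1: a supremum bound implies a Hölder bound.* Let $\nu_0=\vartheta/8$. We claim that, for $M\ge K$ and $t\ge M^{1-r}$,
$$\sup_{t-M^{1-r}\le s\le t}\|X_s\|_\infty\le M\quad\Longrightarrow\quad\|X_t\|_{C^{\nu_0}(\mathbb T^d)}\le CM. \tag{10}$$
The rescaling $M^{-1}X_{M^{1-r}s}$ preserves the form of the equation. It reduces the claim to the case where $|X|\le1$ on $[t-1,t]$ and the $C^{1/3}$ seminorm of $\xi$ is at most 1.

For $\delta\le1$, let $u$ solve the unforced equation from $u_{t-\delta}=X_{t-\delta}$. Then $|u|\le1$. Put
$$\eta_s=\xi_s-\xi_{t-\delta},\qquad v_s=\int_{t-\delta}^s(\Psi(X)-\Psi(u))\,ds'.$$
Then $X-u=\Delta v+\eta$. Hence $\partial_sv=a(\Delta v+\eta)$, where $a\in[0,r]$ is a difference quotient of $\Psi$. Lemma 6, applied to $\pm v$, gives $\|v_t\|_\infty\le r\delta^{4/3}$.

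From $X_t=u_t+\eta_t+\Delta v_t$ and (7), we get for $0<\ell\le1$
$$\ell\,\|\nabla e^{\ell^2\Delta}X_t\|_\infty\le C\big[(\ell/\sqrt\delta)^\vartheta+\delta^{1/3}+\delta^{4/3}\ell^{-2}\big].$$
With $\delta=\ell^{7/4}$, the right side is at most $C\ell^{\nu_0}$. The heat semigroup characterization of Hölder spaces gives (10).

*Step 2: the supremum bound.* Let $S=\sup_{0<t\le1}t^b\|X_t\|_\infty$, which is finite. We show $S\le CK$, and may assume $S\ge K$.

Choose $t$ with $t^b\|X_t\|_\infty\ge S/2$, and put $M=2^bSt^{-b}$. Then $M\ge K$, $M^{1-r}\le t/2$, and $|X|\le M$ on $[t/2,t]$. By (10), $X_t/M$ lies in a fixed ball of $C^{\nu_0}$. Its supremum norm is at least $2^{-1-b}$. The mean-zero functions with these two properties form a compact subset of $C(\mathbb T^d)$ that does not contain $0$. Hence $\|X_t/M\|_H\ge c$, and (9) gives $S\le CK$.

*Step 3: conclusion.* Take $M=C_1KT^{-b}$ with $C_1$ large. Steps 1 and 2 give $\|X_t\|_{C^{\nu_0}}\le CM$ on $[T/2,T]$. For $s,t$ in this interval, mollifying the equation at spatial scale $\ell$ gives
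$$\|X_t-X_s\|_\infty\le CM\ell^{\nu_0}+CM^r\ell^{-2}|t-s|+K|t-s|^{1/3}.$$
Take $\ell=|t-s|^{1/3}$ and $\nu=\nu_0/3$. ∎

## 5. The solution does not stay near zero at a given point

Let $X=X^x$ solve (PME), and put $\beta=1/(2r)$. For $I=[s,s+\tau]\subset(0,1]$ and $z\in\mathbb T^d$, define the event
$$E(I,z)=\Big\{\max_{t\in I}|X_t(z)|\ge\tau\Big\}\cup\Big\{\max_{t\in I}\|X_t\|_\infty>\tau^{-\beta}\Big\}.$$

**Lemma 8.** There is $\tau_*>0$, independent of $x,s,z$, such that $\mathbf P(E(I,z)\mid\mathcal F_s)\ge1/3$ whenever $\tau\le\tau_*$.

*Proof.* Put $\lambda=\tau^{-1/4}$ and $f(z')=\cos(z'_1-z_1)$. By (Q2), $\|f\|_Q\le C$ uniformly in $z$. Let $X'$ be the solution from $x$ driven by $QW_t+2\lambda(t-s)^+f$, and let $E'$ be the corresponding event for $X'$. By Proposition 7, both $X$ and $X'$ are continuous on $I\times\mathbb T^d$.

By the Cameron–Martin formula, the conditional laws of $X|_I$ and $X'|_I$ given $\mathcal F_s$ have relative entropy at most $C\lambda^2\tau=C\sqrt\tau$. So for small $\tau$,
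$$\mathbf P(E'\mid\mathcal F_s)\le\mathbf P(E(I,z)\mid\mathcal F_s)+\tfrac13.$$
It remains to show that, almost surely, at least one of $E(I,z)$ and $E'$ occurs.

Suppose neither occurs, and shift time so that $I=[0,\tau]$. Define
$$v_t=\int_0^t(\Psi(X')-\Psi(X))\,dt',\qquad \theta(t)=2^{1-r}\int_0^t(\lambda t'/2)^r\,dt',\qquad g_t=\theta(t)-\lambda t(1-f).$$
We have $X'-X=\Delta v+2\lambda tf$ and $\Delta g=-\lambda tf$. Hence $X'=X+\lambda tf+\Delta(v-g)$, and
$$\partial_t(v-g)=a\,\Delta(v-g)+R,\qquad R=\Psi(X+\lambda tf)-\Psi(X)-\theta'(t)+\lambda(1-f).$$
Here $a\ge0$ is a bounded difference quotient of $\Psi$.

Where $f\ge\frac12$, (4) gives $\Psi(X+\lambda tf)-\Psi(X)\ge\theta'(t)$, so $R\ge0$. Where $f<\frac12$, we have for small $\tau$
$$R\ge-r(\tau^{-\beta}+1)^{r-1}\tau^{3/4}-1+\lambda/2\ge0.$$
Lemma 6, applied to $g-v$, gives $v\ge g$. By continuity this holds at every point. Since $f(z)=1$,
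$$v_\tau(z)\ge\theta(\tau)=c_r\lambda^r\tau^{r+1}.$$
On the other hand, $|X_t(z)|<\tau$ and $|X'_t(z)|<\tau$ on $I$, so $v_\tau(z)\le2\tau^{r+1}$. For small $\tau$ this is a contradiction. ∎

## 6. Proof of Theorem 3

### 6.1 A deterministic dissipation estimate

Let $\nu$ be as in Proposition 7 and $m$ as in (Q2). For $N\ge1$ put
$$S_N=(1-N^{-2}\Delta)^{-m}.$$
Given $\tau\in(0,\frac14]$, put $\ell=\tau^{3/\nu}$. Fix a finite smooth partition of unity $(\chi_i)$ on $\mathbb T^d$ with
$$\chi_i\ge0,\qquad\operatorname{supp}\chi_i\subset B(z_i,\ell),\qquad\sum_i|\nabla^j\chi_i|\le C_j\ell^{-j}.$$

**Lemma 9.** There are $p,C_0\ge1$ and $\tau_*>0$, depending only on $d,r,m$, with the following property. Let $\tau\le\tau_*$, $N=\tau^{-p}$ and $I=[s,s+\tau]$. Suppose $\|X\|_{C^\nu(I\times\mathbb T^d)}\le\tau^{-1}$. Let $Z\in C(I;H)\cap L^{r+1}(I\times\mathbb T^d)$ satisfy $\|Z_s\|_H\le\tau^{-1}$ and
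$$\partial_tZ=\Delta w-N^2S_NZ,\qquad w=\Psi(X)-\Psi(X-Z).$$
Put $\phi=(-\Delta)^{-1}Z$ and $\mathcal G=\{i:\max_{t\in I}|X_t(z_i)|\ge\tau\}$. Then
$$\sum_{i\in\mathcal G}\int\chi_i|\nabla\phi_s|^2\le C_0\big(\|Z_s\|_H^2-\|Z_{s+\tau}\|_H^2\big)+\tfrac16\|Z_s\|_H^2.$$

*Proof.* Double integrals are over $I\times\mathbb T^d$. Let $N\ge1/\ell$ and $0<\kappa\le\tau/2$; both are fixed at the end. Constants do not depend on $\tau,\kappa,N$.

Put $h=\|Z_s\|_H^2$. The norm $\|Z_t\|_H=\|\nabla\phi_t\|_2$ is nonincreasing, and
$$\mathcal D:=h-\|Z_{s+\tau}\|_H^2=2\iint wZ+2N^2\int_I\|S_N^{1/2}\nabla\phi\|_2^2\,dt\le h. \tag{11}$$
By (4),
$$\iint|Z|^{r+1}+\iint|X|^{r-1}Z^2\le Ch. \tag{12}$$
Every nonzero eigenvalue $\lambda$ of $-\Delta$ satisfies $1\le2^m\lambda(1+\lambda/N^2)^{-m}+\lambda/N^2$. So (11) also gives
$$\iint\phi^2\le CN^{-2}h. \tag{13}$$

*Step 1: there is little energy where $X$ is not small.* Fix $t$. The sets $\{|X_t|\ge\kappa\}$ and $\{|X_t|\le\kappa/2\}$ are at distance at least $(\kappa\tau/2)^{1/\nu}\ge\kappa^{2/\nu}$. Choose $\zeta:\mathbb T^d\to[0,1]$ equal to 1 on the first set and 0 on the second, with $|\nabla\zeta|\le\kappa^{-2/\nu}$. Testing $-\Delta\phi=Z$ against $\zeta^2\phi$ gives, for almost every $t$,
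$$\int_{\{|X_t|\ge\kappa\}}|\nabla\phi|^2\le2\int_{\{|X_t|\ge\kappa/2\}}|Z\phi|+4\kappa^{-4/\nu}\int\phi^2.$$
Integrate in time and use (12), (13) and Cauchy–Schwarz. With $p_1=r+4/\nu$, we obtain
$$\iint_{\{|X|\ge\kappa\}}|\nabla\phi|^2\le C\varepsilon_1h,\qquad\varepsilon_1:=\kappa^{-p_1}N^{-1}. \tag{14}$$

*Step 2: the energy flux is small.* Split according to whether $|X|\ge\kappa$. By (12) and (14),
$$\iint|X|^{r-1}|Z||\nabla\phi|\le Ch^{1/2}\Big(\iint|X|^{r-1}|\nabla\phi|^2\Big)^{1/2}\le C\varepsilon_2h,\qquad\varepsilon_2:=(\kappa^{r-1}+\tau^{1-r}\varepsilon_1)^{1/2}.$$

Put $q=r+1$. The Gagliardo–Nirenberg and Calderón–Zygmund inequalities give
$$\|\nabla\phi\|_q\le C\|Z\|_q^{1-\theta}\|\phi\|_2^\theta,\qquad\theta=(2+d/2-d/q)^{-1}.$$
Since $\|\phi_t\|_2\le\|Z_t\|_H\le\tau^{-1}$, (13) gives $\int_I\|\phi\|_2^q\,dt\le C\tau^{1-r}N^{-2}h$. By Hölder's inequality and (12),
$$\iint|Z|^r|\nabla\phi|\le C\int_I\|Z\|_q^{q-\theta}\|\phi\|_2^\theta\,dt\le C\varepsilon_3h,\qquad\varepsilon_3:=(\tau^{1-r}N^{-2})^{\theta/q}.$$
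By the last inequality in (4),
$$\iint|w||\nabla\phi|\le C(\varepsilon_2+\varepsilon_3)h. \tag{15}$$

*Step 3: a weighted energy identity.* For $i\in\mathcal G$, choose an interval $I_i\subset I$ of length $\ell$ containing a time at which $|X_t(z_i)|\ge\tau$. On $I_i\times B(z_i,\ell)$ we have
$$|X|\ge\tau-\tau^{-1}(2\ell)^\nu\ge\tau/2\ge\kappa.$$
Let $\rho_i(t)$ equal 1 before $I_i$, decrease linearly to 0 on $I_i$, and vanish afterwards. Put $\chi(t,z)=\sum_{i\in\mathcal G}\rho_i(t)\chi_i(z)$. Then
$$0\le\chi\le1,\qquad|\nabla^j\chi|\le C_j\ell^{-j},\qquad|\partial_t\chi|\le\ell^{-1}\mathbf 1_{\{|X|\ge\kappa\}}.$$
Also $\chi(s,\cdot)=\sum_{i\in\mathcal G}\chi_i$ and $\chi(s+\tau,\cdot)=0$.

We have $\partial_t\nabla\phi=-\nabla w-N^2S_N\nabla\phi$. Integrating $\frac d{dt}\int\chi|\nabla\phi|^2$ over $I$ gives
$$\sum_{i\in\mathcal G}\int\chi_i|\nabla\phi_s|^2=-\iint\partial_t\chi\,|\nabla\phi|^2-2\iint w\,\nabla\chi\cdot\nabla\phi+2\iint\chi wZ+2N^2\iint\chi\nabla\phi\cdot S_N\nabla\phi. \tag{16}$$
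To justify this, mollify the equation in space and pass to the limit, using $\phi\in C(I;H^1)\cap L^q(I;W^{2,q})$ and $w\in L^{q/r}$.

By (14) and (15), the first two terms on the right of (16) total at most $C\ell^{-1}(\varepsilon_1+\varepsilon_2+\varepsilon_3)h$. The third is at most $\mathcal D$.

For the fourth, note that $\|S_N^{-1/2}f\|_2^2$ is comparable to $\sum_{j\le m}N^{-2j}\|\nabla^jf\|_2^2$, uniformly in $N$ and for $f$ of any mean. Since $N\ell\ge1$, Leibniz's rule shows that multiplication by $\chi(t,\cdot)$ is uniformly bounded in this norm. By duality, $\|S_N^{1/2}(\chi f)\|_2\le C\|S_N^{1/2}f\|_2$. By Cauchy–Schwarz and (11), the fourth term is therefore at most $C\mathcal D$.

*Step 4: parameters.* First take $\kappa=\tau^{p_2}$, with $p_2\ge2$ so large that $\kappa^{(r-1)/2}\le\tau\ell$. Then take $N=\tau^{-p}$, with $p\ge3/\nu$ so large that $\varepsilon_1+\varepsilon_2+\varepsilon_3\le4\tau\ell$. Both exponents depend only on $d$ and $r$. The right side of (16) is then at most $C_0\mathcal D+C\tau h$. Choose $\tau_*$ with $C\tau_*\le\frac16$. ∎

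### 6.2 The coupling

By (5), the Markov property and Jensen's inequality, it suffices to treat $T\le1$. Take $\tau_*$ valid for both Lemmas 8 and 9, and fix an integer $n_*\ge1/\tau_*$. For $j\ge0$ put
$$t_j=T(1-2^{-j-1}),\qquad\tau_j=\frac{T}{n_*4^{j+1}},\qquad N_j=\tau_j^{-p}.$$
Then $[t_j,t_{j+1}]$ is the union of $n_*2^j$ consecutive intervals of length $\tau_j$.

Let $X=X^x$. Let $Y=X^y$ on $[0,T/2]$, and on $[t_j,t_{j+1}]$ let
$$dY=\Delta\Psi(Y)\,dt+N_j^2S_{N_j}(X-Y)\,dt+Q\,dW.$$
Put $Z=X-Y$ and $\phi=(-\Delta)^{-1}Z$. The norm $\|Z_t\|_H$ is nonincreasing. By Proposition 7 and (5),
$$\mathcal M:=\|X\|_{C^\nu([T/2,T]\times\mathbb T^d)}+\|Z_{T/2}\|_H\le CK^rT^{-r/(r-1)}. \tag{17}$$

**Decay.** Let $I=[s,s+\tau_j]$ be one of the subintervals of $[t_j,t_{j+1}]$. Using the partition of unity for $\tau=\tau_j$, define
$$G_I=\sum_i\mathbf 1_{E(I,z_i)}\frac{\int\chi_i|\nabla\phi_s|^2}{\|Z_s\|_H^2},\qquad\Theta_I=1-\frac{(G_I-1/6)^+}{C_0},$$
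with $G_I=1$ if $Z_s=0$. Both variables lie in $[0,1]$ and are $\mathcal F_{s+\tau_j}$-measurable.

The weights in $G_I$ sum to one and are $\mathcal F_s$-measurable. So Lemma 8 gives $\mathbf E[G_I\mid\mathcal F_s]\ge\frac13$, and hence
$$\mathbf E[\Theta_I\mid\mathcal F_s]\le\varrho:=1-\frac1{6C_0}<1.$$

On the event $\{\mathcal M\le\tau_j^{-\beta}\}$ the hypotheses of Lemma 9 hold, and $E(I,z_i)$ occurs exactly when $i\in\mathcal G$. On this event, Lemma 9 gives $\|Z_{s+\tau_j}\|_H^2\le\Theta_I\|Z_s\|_H^2$. So, almost surely,
$$\|Z_{t_{j+1}}\|_H^2\le\|x-y\|_H^2\Big(\prod_I\Theta_I+\mathbf 1_{\{\mathcal M>\tau_j^{-\beta}\}}\Big),$$
where the product runs over the subintervals of $[t_j,t_{j+1}]$. Successive conditioning and Markov's inequality give, for every $a>0$,
$$\mathbf E\|Z_{t_{j+1}}\|_H^2\le\|x-y\|_H^2\big(\varrho^{2^j}+\tau_j^a\,\mathbf E\mathcal M^{a/\beta}\big). \tag{18}$$

**Cost.** By (Q2) and the closed graph theorem, the pseudo-inverse of $Q$ is bounded from $H^{m-1}$ to $U$. So the feedback equals $Qu$ for a progressively measurable $u$. Comparing Fourier multipliers, on $[t_j,t_{j+1}]$ we have
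$$\|u\|_U^2\le CN_j^4\|S_{N_j}Z\|_{H^{m-1}}^2\le CN_j^{2m+4}\|S_{N_j}^{1/2}\nabla\phi\|_2^2.$$
Put $p'=(2m+2)p$. The energy identity (11), which needs no regularity of $X$, gives
$$\int_{t_j}^{t_{j+1}}\|u\|_U^2\,dt\le C\tau_j^{-p'}\|Z_{t_j}\|_H^2.$$
Use (18) with $a=p'+1$, and then (17). Since $K$ has all moments,
$$\mathbf E\int_0^T\|u\|_U^2\,dt\le C\|x-y\|_H^2\Big[\tau_0^{-p'}+\sum_{j\ge0}\tau_{j+1}^{-p'}\big(\varrho^{2^j}+\tau_j^{p'+1}\mathbf E\mathcal M^{(p'+1)/\beta}\big)\Big]\le CT^{-\Gamma}\|x-y\|_H^2$$
for some $\Gamma<\infty$. The constants do not depend on $x,y,T$.

Let $Y^n$ be obtained by switching off the feedback at time $t_n$. Then $\|X_T-Y_T^n\|_H\le\|Z_{t_n}\|_H$, which tends to zero in $L^2(\mathbf P)$ by (18). Lemma 5 now gives the log-Harnack inequality.

**Consequences.** The Lipschitz property follows from (2). Equivalence of the transition probabilities follows because both relative entropies are finite. By (2) and (5),
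$$\sup_{x,y}\|P_{t+1}(x,\cdot)-P_{t+1}(y,\cdot)\|_{TV}\le Ct^{-1/(r-1)}.$$
This is at most $\frac12$ for large $t$. The invariant measure and (3) follow as in Corollary 2. ∎

## 7. Proof of Theorem 4

When the noise is small, the equation remembers a fine pattern of signs in its initial datum. There are too many such patterns for $P_T(0,\cdot)$ to give each of them enough mass.

**Small noise.** Write $\xi=QW=\sum_jW^j\,Qe_j$, and put $b_j=\|Qe_j\|_\infty$ and $S=\sum_jb_j^{2/3}$. Omit indices with $b_j=0$. For every $a>0$,
$$\mathbf P\Big(\sup_{t\le T}|W_t^j|<a\Big)\ge e^{-\pi^2T/(8a^2)}.$$
This follows by stopping the martingale $e^{\pi^2t/(8a^2)}\cos(\pi W^j_t/(2a))$ when $|W^j|$ reaches $a$. Take $a=\varepsilon b_j^{-1/3}/(2S)$ for the $j$-th coordinate and use independence. The event $\Omega_\varepsilon=\{\sup_{t\le T}\|\xi_t\|_\infty\le\varepsilon/2\}$ then satisfies
$$\mathbf P(\Omega_\varepsilon)\ge e^{-C/\varepsilon^2}. \tag{19}$$

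**Patterns.** Divide a fixed cube inside the domain into $n^d$ cubes of side $\ell\asymp1/n$, with centres $z_i$. Fix $\psi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int\psi=0$ and $\int\psi^2=1$. Put
$$\psi_i=\psi((\cdot-z_i)/\ell),\qquad\pi_i(f)=\ell^{-d}\langle f,\psi_i\rangle,$$
where the bracket is the distributional pairing. Then $\pi_i(\psi_j)=\delta_{ij}$ and $|\pi_i(f)|\le\|f\|_\infty$. Since $\|\nabla\sum_ia_i\psi_i\|_2^2=C\ell^{d-2}\sum_ia_i^2$, duality gives
$$\sum_i\pi_i(f)^2\le Cn^{d+2}\|f\|_H^2. \tag{20}$$
For $\omega\in\{\pm1\}^{n^d}$ put
$$y_\omega=\varepsilon\sum_i\omega_i\psi_i,\qquad E_\omega=\big\{f\in H:\ \omega_i\pi_i(f)>0\text{ for at least }\tfrac34n^d\text{ indices }i\big\}.$$

Let $X=X^{y_\omega}$ and $R=X-y_\omega-\xi$. On $\Omega_\varepsilon$, Young's inequality gives
$$\frac d{dt}\|R\|_H^2=-2\int\Psi(X)(X-y_\omega-\xi)\le C\|y_\omega+\xi\|_{r+1}^{r+1}\le C\varepsilon^{r+1}.$$
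On the same event, $\omega_i\pi_i(X_T)\le0$ implies $|\pi_i(R_T)|\ge\varepsilon/2$. By (20), this happens for at most $CT\varepsilon^{r-1}n^{d+2}$ indices.

Choose $\varepsilon=cn^{-2/(r-1)}$, with $c$ so small that this number is at most $n^d/4$. Then (19) gives
$$P_T(y_\omega,E_\omega)\ge\exp(-Cn^{4/(r-1)})\qquad\text{for every }\omega.$$

**Counting.** By Hoeffding's inequality, each $f\in H$ belongs to $E_\omega$ for at most a fraction $e^{-n^d/8}$ of all $\omega$. Averaging over $\omega$, we find one with $P_T(0,E_\omega)\le e^{-n^d/8}$.

Finally, $\|y_\omega\|_H\le C\varepsilon\to0$ as $n\to\infty$. The inequality in Theorem 4 would therefore imply
$$\exp(-\alpha Cn^{4/(r-1)})\le C'e^{-n^d/8}\qquad\text{for all large }n.$$
This is false when $d>4/(r-1)$. ∎

## References

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006).

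[DF] E. DiBenedetto, A. Friedman, Hölder estimates for nonlinear degenerate parabolic systems, *J. Reine Angew. Math.* 357 (1985).

[DGT] K. Dareiotis, B. Gess, P. Tsatsoulis, Ergodicity for stochastic porous media equations with multiplicative noise, *SIAM J. Math. Anal.* 52 (2020).

[DRRW] G. Da Prato, M. Röckner, B. Rozovskii, F.-Y. Wang, Strong solutions of stochastic generalized porous media equations: existence, uniqueness, and ergodicity, *Comm. Partial Differential Equations* 31 (2006).

[Ha] M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, *Probab. Theory Related Fields* 124 (2002).

[KR] N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations, *J. Soviet Math.* 16 (1981).

[Lia1] N. Liao, A unified approach to the Hölder regularity of solutions to degenerate and singular parabolic equations, *J. Differential Equations* 268 (2020).

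[Lia2] N. Liao, Hölder regularity for porous medium systems, *Calc. Var. Partial Differential Equations* 60 (2021).

[Liu] W. Liu, Harnack inequality and applications for stochastic evolution equations with monotone drifts, *J. Evol. Equ.* 9 (2009); arXiv:0802.0289.

[MW] A. Moinat, H. Weber, Local bounds for stochastic reaction diffusion equations, *Electron. J. Probab.* 25 (2020).

[V] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.

[W07] F.-Y. Wang, Harnack inequality and applications for stochastic generalized porous media equations, *Ann. Probab.* 35 (2007); arXiv:0708.1671.

[W11] F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, *Ann. Probab.* 39 (2011).

[W13] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.

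[W15a] F.-Y. Wang, Exponential convergence of non-linear monotone SPDEs, arXiv:1310.7997.

[W15b] F.-Y. Wang, Asymptotic couplings by reflection and applications for non-linear monotone SPDEs, arXiv:1407.3522.

[Z] S.-Q. Zhang, Strong Feller property and irreducibility for non-linear monotone SPDEs, arXiv:1407.7222.

[ZL] Z. Liu, Asymptotic log-Harnack inequality for monotone SPDE with multiplicative noise, arXiv:2007.13080.
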